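# Sharp geodesic clustering and the algebraic zeros of Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Santana, Cornelissen and Ringeling proved that the zeros of a natural spanning set of Eisenstein series for a congruence group converge, as the even weight $k$ grows, to a finite union of geodesic segments. We show that the rate is exactly of order $1/k$ for every congruence group, both in Hausdorff distance and in the stronger $\infty$-Wasserstein distance. All but boundedly many zeros are simple, and we locate them individually. We also prove an equidistribution estimate that is uniform in the level, and find the exact asymptotic height of the highest zero. In large weight we classify the algebraic zeros for every congruence group: they all lie in $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$. For $\Gamma(N)$ we list them for every level and every even weight $k\ge4$. Finally, we determine the limit set for Hecke's Eisenstein series.

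## 1. Introduction

### 1.1 Previous results

Write $\mathbf e(t)=e^{2\pi it}$ and $\rho=\mathbf e(1/3)$. Let $\mathcal F$ be the standard fundamental domain for $\mathrm{SL}_2(\mathbb Z)$, containing the arc $\mathcal A$ of the unit circle from $i$ to $\rho$. Put $Y(1)=\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$. All distances $d$ and discs $D(z,t)$ are hyperbolic.

For $v=(m,n)$ and $\alpha=(a,b)$ put $\ell_v(z)=mz+n$ and $\langle\alpha,v\rangle=an-bm$. Let $\Gamma$ be a congruence group of level $N$, and let $h=[\Gamma:\Gamma(N)]$. For $\alpha\in(N^{-1}\mathbb Z/\mathbb Z)^2$ define
$$E_k^\alpha=\sum_{0\ne v\in\mathbb Z^2}\mathbf e(\langle\alpha,v\rangle)\,\ell_v^{-k},\qquad E^\alpha_{k,\Gamma}=\sum_{g\in\Gamma(N)\backslash\Gamma}E_k^{\alpha g}.$$
For even $k$, the terms $\pm v$ of $E^\alpha_{k,\Gamma}$ together have coefficient
$$c_{\alpha,\Gamma}(v)=2\sum_{g\in\Gamma(N)\backslash\Gamma}\cos 2\pi\langle\alpha g,v\rangle .\tag{1}$$
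The *family of $\Gamma$* consists of the series $E^\alpha_{k,\Gamma'}$, indexed by all $\alpha$ and all $\mathrm{SL}_2(\mathbb Z)$-conjugates $\Gamma'$ of $\Gamma$. It is permuted by $\mathrm{SL}_2(\mathbb Z)$. Let $\kappa_\Gamma$ be the maximum, over the family, of the least $n\ge1$ with $c_{\alpha,\Gamma'}(0,n)\neq0$.

In level one, the zeros in $\mathcal F$ lie on $\mathcal A$ (Rankin and Swinnerton-Dyer [RSD]), and only $i$ and $\rho$ can be algebraic zeros (Kohnen [K]). For general $\Gamma$ and even $k$, Carrillo Santana, Cornelissen and Ringeling [CCR] proved the following about the zeros of the family in $\mathcal F$.

- **Clustering.** They converge in Hausdorff distance to a finite union of geodesic segments, with no rate in general. For $\Gamma(N)$ with $N$ odd, all but $O(N^2\log N)$ of them are located to within $O(1/k)$, and the angular discrepancy is $O((1+\log N)/k)$.
- **Height.** They satisfy $\operatorname{Im}z\le\kappa_\Gamma+O(1/k)$, and $\kappa_\Gamma\le 2h$.
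- **Algebraic zeros.** For large $k$, these are quadratic with discriminant $|D|\le4\kappa_\Gamma^2$. For $\Gamma(N)$ and $k$ large in terms of $N$, they lie in $\{i,\rho,2i\}$.

A follow-up announced in [CCR, §8] identifies the weak limit of the zero counting measures for all congruence groups. I have not seen it, and I treat that identification as known. Hahn [H] located all but boundedly many zeros for certain genus zero groups. Brazelton and Jakicic [BJ] located a fraction of the zeros of newform Eisenstein series.

### 1.2 Setting

A *coefficient function* is a bounded function $c:\mathbb R^2\setminus\{0\}\to\mathbb C$, even or odd, whose support $S$ spans $\mathbb R^2$ and satisfies $\sum_{v\in S}|v|^{-3}<\infty$. The weight $k\ge3$ always has the parity of $c$. Put
$$F_k=F_k^c=\sum_{v\in S/\pm}c(v)\ell_v^{-k},\qquad r(z)=\min_{v\in S}|\ell_v(z)|,\qquad \nu_k=\frac1k\sum_{z\in\mathbb H}\operatorname{ord}_z(F_k)\,\delta_z .$$
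A class $\pm v$ is *minimal* at $z$ if $|\ell_v(z)|=r(z)$. Let $\Sigma$ be the set of points with at least two minimal classes, and $V$ the set of points with at least three. By §2, $\Sigma$ is a locally finite geodesic graph with vertex set $V$.

Along an edge the two minimal classes $\pm v,\pm w$ are constant. Choose signs with $\det(v,w)>0$. Then
$$\tau=\tau_{vw}=\operatorname{Log}(\ell_v/\ell_w)$$
maps $\mathbb H$ conformally onto the strip $0<\operatorname{Im}\tau<\pi$, and the edge lies in the geodesic $\operatorname{Re}\tau=0$. Let $\mu$ be the measure on $\Sigma$ given by $|d\operatorname{Im}\tau|/2\pi$ on each edge.

A *node* is a point $p$ of an edge at which $c(v)\ell_v^{-k}$ and $c(w)\ell_w^{-k}$ have a negative real ratio. Nodes are spaced by $2\pi/k$ in $\operatorname{Im}\tau$. Each node $p$ determines a zero $p^*$ of the sum of these two terms:
$$\tau(p^*)=\tau(p)+\tfrac1k\log|c(v)/c(w)|.$$

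Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a cofinite Fuchsian group with cusps. We call $c$ *full for $\Gamma$* if $c(v\gamma)=c(v)$ for all $\gamma\in\Gamma$, and every cusp equals $-n/m\in\mathbb P^1(\mathbb R)$ for some $(m,n)\in S$. Invariant measures descend to $\Gamma\backslash\mathbb H$, with the usual weights at elliptic points.

The function (1) is full, because it equals $2h$ on $N\mathbb Z^2$. It gives $F_k=E^\alpha_{k,\Gamma}$. Other full examples, for any such $\Gamma$, are the even weight combinations $\sum_{\mathfrak a}c_{\mathfrak a}E_{k,\mathfrak a}$ of the Eisenstein series of the cusps, with fixed nonzero $c_{\mathfrak a}$.

### 1.3 New results

**Theorem 1 (location of the zeros).** *Let $c$ be a coefficient function and $\Omega\subset\mathbb H$ a compact set. There are $C,\eta>0$ such that the following hold for all large $k$.*

1. *Every zero of $F_k$ in $\Omega$ is within $C/k$ of $\Sigma$. Every point of $\Sigma\cap\Omega$ is within $C/k$ of a zero.*
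2. *For each node $p$ with $d(p,\Omega)\le2$ and $d(p,V)\ge C/k$ there is a simple zero $z_p$ with*
$$d(z_p,p^*)\le \frac Ck\exp\bigl(-\eta k\min\{1,d(p,V)\}\bigr).$$
*These zeros are distinct. There are at most $C$ other zeros in $\Omega$, counted with multiplicity.*

So along a compact part of an edge, the zeros are at distance $\asymp1/k$ from the edge if $|c(v)|\ne|c(w)|$, and exponentially close to it otherwise. This gives the convergence speed for even level and for non-principal groups, which was asked for in [CCR, §9, Problem 4]. The theorem also covers odd weights.

Write $B^\varepsilon$ for the open $\varepsilon$-neighbourhood of a set $B$. The $\infty$-Wasserstein distance $W_\infty(\nu,\mu)$ is the infimum of the $\varepsilon$ for which $\nu(B)\le\mu(B^\varepsilon)$ and $\mu(B)\le\nu(B^\varepsilon)$ for every Borel set $B$. It bounds the Hausdorff distance between the supports.

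**Theorem 2 (sharp clustering).** *Let $c$ be full for $\Gamma$. Then $\Gamma\backslash\Sigma$ is compact. On $\Gamma\backslash\mathbb H$, for all large $k$,*
$$\frac1{Ck}\le d_{\rm Hausdorff}\bigl(\{F_k=0\},\Sigma\bigr)\le W_\infty(\nu_k,\mu)\le\frac Ck ,$$
*and all but $O(1)$ zeros are the simple zeros $z_p$. In particular, for every congruence group, the zeros of its family converge on $Y(1)$ at the exact rate $1/k$.*

Let $\bar\nu_k$ and $\bar\mu$ be the averages of $\nu_k$ and $\mu$ over the family of a congruence group. They descend to $Y(1)$.

**Theorem 3 (uniformity in the level).** *For every congruence group $\Gamma$, every even $k\ge4$ and every $1$-Lipschitz function $f:Y(1)\to[0,1]$,*
$$\Bigl|\int f\,d\bar\nu_k-\int f\,d\bar\mu\Bigr|\le C(\kappa_\Gamma)\,\frac{1+\log h}{k}.$$
*For $\Gamma(N)$ this is $O(1/k)$ with an absolute constant. If moreover $4\nmid N$, put $\theta(z)=|\arg z-\pi/2|$ for $z\in\mathcal F$. Then for every interval $J\subset[0,\pi/6]$,*
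$$\Bigl|12\,\bar\nu_k\{\theta\in J\}-\frac6\pi|J|\Bigr|\le\frac Ck,\qquad C\text{ absolute}.$$

The last bound has no factor $\log N$. It counts the two halves of $\mathcal F$ together, whereas [CCR] count the left half.

**Theorem 4 (the highest zero).** *Let $c$ be full for $\Gamma$, and let $\infty$ be a cusp. Let $\kappa$ be the least $n>0$ with $(0,n)\in S$. Let $m_0$ be the least positive first coordinate of a vector in $S$, and put $\beta=\max_n|c(m_0,n)/c(0,\kappa)|$. Then*
$$\max_{F_k(z)=0}\operatorname{Im}z=\frac{\kappa}{m_0}\Bigl(1+\frac{\log\beta}k\Bigr)+O(k^{-2}).$$

The limiting height for a family is therefore $\max\kappa/m_0$, which is at most $\kappa_\Gamma$. It is asserted in [CCR] that $\kappa_\Gamma$ is always attained. That assertion needs correcting: §4 gives, for each odd prime $p$, a group with $\kappa_\Gamma=p$ and limiting height $1$.

For a quadratic point $z\in\mathbb H$, let $U_z$ be the group of roots of unity in $\mathbb Q(z)$. For a function $c$ on $\mathbb Z^2$, define $c_z$ on $\mathbb Q(z)$ by $c_z(mz+n)=c(m,n)$ on $\mathbb Zz+\mathbb Z$, and $c_z=0$ elsewhere.

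**Theorem 5 (algebraic zeros, all congruence groups).** *Let $c:\mathbb Z^2\to\overline{\mathbb Q}$ be nonzero, periodic modulo $N$, and even or odd. For $k\ge k_0(c)$, an algebraic $z\in\mathbb H$ is a zero of $F_k$ if and only if $z\in\mathbb Q(i)\cup\mathbb Q(\rho)$ and*
$$\sum_{u\in U_z}u^{-k}c_z(u\lambda)=0\quad\text{for all }\lambda\in\mathbb Q(z)^\times.\tag{2}$$
*Hence, for large $k$, the set of algebraic zeros depends only on $k\bmod 12$. If $k$ is large and $12\mid k$, every zero of $E^\alpha_{k,\Gamma}$ is transcendental.*

**Theorem 6 (algebraic zeros, all weights).** *Let $k\ge4$ be even, let $\alpha\in(\mathbb Q/\mathbb Z)^2$, and let $z\in\mathcal F$ be algebraic. Then $E_k^\alpha(z)=0$ exactly in the following cases.*

| $z$ | $\alpha$ | $k$ |
|---|---|---|
| $i$ | $(0,0),\ (\frac12,\frac12)$ | $k\equiv2 \pmod 4$ |
| $\rho$ | $(0,0),\ \pm(\frac13,-\frac13)$ | $3\nmid k$ |
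| $2i$ | $(\pm\frac14,\frac12)$ | $k\equiv2\pmod 4$ |

The last result solves [CCR, §9, Problem 6]. It concerns Hecke's series $G_k^{A,B}=\sum\ell_v^{-k}$, summed over nonzero $v\equiv(A,B)\bmod N$.

**Theorem 7 (Hecke's series).** *As the even weight grows, the zeros of all the $G_k^{A,B}$ of level $N$ converge, in the sense of Theorem 1(1), to the union of the $\mathrm{SL}_2(\mathbb Z)$-translates of $\mathcal A$ and of the vertical rays*
$$\{x+iy\in\mathbb H:(N-2m)y^2\ge Nx(1-x)\},$$
*where $m\in\mathbb Z$, $1\le m\le N/2$, $0\le x<1$ and $mx\in N/2+\mathbb Z$.*

There are two limitations. The bound $k_0$ in Theorem 5 is ineffective. When $c$ is not full, the rate $1/k$ is proved only on compact sets.

**Sources of the methods.** The dominant-term picture goes back to Pólya's shire theorem (see [BH]); [CCR] use Sokal's version [So]. The separate analysis of edges and vertices follows the pattern of [BBCKK]. Here we need it with linear dependence on the logarithms of the coefficients, so that it can be averaged over Galois conjugates. Passing to conjugate CM points is Kohnen's idea [K], also used in [CCR].

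## 2. The graph $\Sigma$

Each $\log|\ell_v|$ is $1$-Lipschitz, because $|m|\operatorname{Im}z\le|mz+n|$. Hence $\log r$ is $1$-Lipschitz. On compact sets $|\ell_v(z)|\asymp|v|$, and $S$ has finitely many points in each bounded set. Two distinct classes that are minimal at the same point are linearly independent.

Let $r=r_1\le r_2\le\cdots$ be the values $|\ell_v(z)|$ for $v\in S/\pm$, with $r_3=\infty$ if there are only two classes. Put
$$g_j=\min\{1,\log(r_j/r)\},\qquad \delta_X(z)=\min\{1,d(z,X)\}.$$

**Lemma 8.** *The set $V$ is discrete. On each compact set there is $\eta>0$ with $g_2\ge\eta\,\delta_\Sigma$ and $g_3\ge\eta\,\delta_V$.*

*Proof.* By compactness it suffices to work near a point $z_0$. If $g_j(z_0)>0$, the inequality for $g_j$ follows from continuity. Otherwise, near $z_0$, the $j$ smallest values come from the finitely many classes minimal at $z_0$.

Let $j=2$, and let $v,w$ give the two smallest values at $z$. The geodesic $|\ell_v|=|\ell_w|$ is at distance $O(g_2(z))$ from $z$. The shortest path to it meets $\Sigma$, since otherwise $\pm v$ would be the only minimal class along the whole path. So $d(z,\Sigma)=O(g_2(z))$.

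Let $j=3$, and let $u,v,w$ represent three classes minimal at $z_0$. Their logarithmic derivatives $m/(mz_0+n)$ are the images of three distinct points of $\mathbb P^1(\mathbb R)$ under $t\mapsto1/(z_0+t)$. They lie on a circle, so they are not collinear. Therefore the map
$$z\mapsto\bigl(\log|\ell_v/\ell_u|,\ \log|\ell_w/\ell_u|\bigr),$$
which vanishes at $z_0$, has invertible differential there. Thus $g_3(z)\gg d(z,z_0)$ near $z_0\in V$. This also proves that $V$ is discrete. ∎

Near a point of $\Sigma\setminus V$, the set $\Sigma$ is a geodesic. So the components of $\Sigma\setminus V$, called edges, are open geodesic segments whose endpoints in $\mathbb H$ lie in $V$. Only finitely many edges meet a given compact set.

The set $\Sigma$ has no isolated point. Around such a point $z_0$, a single class $\pm v$ would be minimal. But $\log|\ell_v/\ell_w|$ changes sign near $z_0$ for any other class $\pm w$ minimal at $z_0$.

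Near an edge, $-\log r=-\log|\ell_v|+\max(0,\operatorname{Re}\tau)$. Also, $-\log r$ is continuous and subharmonic, so its Laplacian has no atoms at $V$. Hence, as distributions,
$$\Delta(-\log r)=2\pi\mu.\tag{3}$$

## 3. Zeros in a compact set

Fix a compact set $\Omega$, and let $\Omega_j$ be its closed $j$-neighbourhood. Let $T$ be the finite set of $v\in S$ with $|\ell_v(z)|\le e\,r(z)$ for some $z\in\Omega_3$. Choose
$$\sigma\ge\sup_{\Omega_3}\sum_{v\in S}(r/|\ell_v|)^3 .$$
Scale $c$ so that $|c|\le1$, and choose $L\ge1$ with $|c(v)|\ge e^{-L}$ for all $v\in T$.

**In this section, constants depend only on $\Omega$, $T$ and $\sigma$.** The set $T$ determines $\Sigma\cap\Omega_3$ and $V\cap\Omega_3$. It also determines $g_2,g_3,\delta_\Sigma,\delta_V$ on $\Omega_2$. So the constant $\eta$ of Lemma 8 for $\Omega_2$ is of this kind. Writing $(r/r_i)^k=(r/r_i)^3(r/r_i)^{k-3}$, we obtain on $\Omega_2$
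$$|F_k|\le\sigma r^{-k},\qquad\sum_{i\ge2}(r/r_i)^k\le e^3\sigma e^{-\eta k\delta_\Sigma},\qquad\sum_{i\ge3}(r/r_i)^k\le e^3\sigma e^{-\eta k\delta_V}.\tag{4}$$

**Proposition 9.** *There are constants $C_0,C_1,C_2$ such that the following hold for $k\ge C_0L$. Call a node $p$ good if $d(p,V)\ge C_2L/k$.*

*(a) If $z\in\Omega_2$, $d(z,\Sigma)\ge C_1L/k$, and $v$ is minimal at $z$, then*
$$|F_k(z)\ell_v(z)^k/c(v)-1|\le\tfrac12 .$$

*(b) For each good node $p\in\Omega_2$, the set $D_p=\{z:|\tau(z)-\tau(p^*)|<1/(2k)\}$ contains exactly one zero $z_p$. It is simple, and*
$$k|\tau(z_p)-\tau(p^*)|\le e^{-\eta k\delta_V(p)/2}.$$
*The sets $D_p$ are pairwise disjoint.*

*(c) There are $O(L)$ other zeros in $\Omega_1$, counted with multiplicity.*

*(d) The good nodes $p\in\Omega_2$ lie in disjoint arcs $I_p\subset\Sigma$ with $\mu(I_p)=1/k$. Every point of $I_p$ is within $O(L/k)$ of $z_p$. These arcs cover $\Sigma\cap\Omega_1$ except for a set of $\mu$-measure $O(L/k)$.*

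*Proof.* We choose $C_0$ last, so $L/k$ is as small as we need. The finitely many maps $\tau_{vw}$ with $v,w\in T$ are bi-Lipschitz on $\Omega_3$.

(a) By (4), the left side is at most $e^3\sigma e^{L-\eta k\delta_\Sigma(z)}$. Take $C_1$ large.

(b) We have $\bigl|\log|c(v)/c(w)|\bigr|\le L$. So there is $C'\ge C_1$ such that $\overline{D_p}\subset D(p,C'L/k)$ for all nodes $p\in\Omega_2$.

Let $q\in\Omega_2$ be any point of an edge with $d(q,V)\ge C_2L/k$, and let $d(z,q)\le C'L/k$. With $v,w$ the vectors of that edge, write
$$\frac{F_k(z)\ell_v(z)^k}{c(v)}=1-\Phi(z)+R(z),\qquad\Phi=-\frac{c(w)}{c(v)}e^{k\tau}.$$
The Lipschitz property and (4) at $q$ give, for $C_2$ large,
$$|R(z)|\le e^L\sum_{u\ne v,w}\Bigl|\frac{\ell_v(z)}{\ell_u(z)}\Bigr|^k\le e^3\sigma\, e^{(1+2C')L-\eta k\delta_V(q)}\le\frac1{10}e^{-\eta k\delta_V(q)/2},\tag{5}$$
where $u$ runs over the other classes. The same estimate holds for the sum with $\ell_w$ in the numerator. In particular, $|\ell_v(z)|$ and $|\ell_w(z)|$ are strictly smaller than all the other values.

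Now take $q=p$, a good node. Then $\Phi=e^s$ with $s=k(\tau-\tau(p^*))$. For $|s|\le\frac12$ we have $|1-e^s|\ge\frac23|s|$. By (5) and Rouché's theorem, $D_p$ contains exactly one zero, counted with multiplicity. At that zero $|s|\le\frac32|R|$, which gives the stated bound.

Suppose $z\in D_p\cap D_{p'}$. Then both nodes belong to the same pair $v,w$, namely the pair giving the two smallest values at $z$. Distinct solutions of $\Phi=1$ are at least $2\pi/k$ apart in $\tau$, so $p=p'$.

(c) Let $z\in\Omega_1$ be a zero with $d(z,V)\ge C_3L/k$, where $C_3$ is large. By (a), $z$ is within $C_1L/k$ of a point $q\in\Sigma$, and (5) applies to $q$. Thus $|1-\Phi(z)|\le\frac1{10}$. So there is $z^*$ with $\Phi(z^*)=1$ and $|\tau(z)-\tau(z^*)|<1/(2k)$.

Define $p$ by $\tau(p)=i\operatorname{Im}\tau(z^*)$. Then $d(p,q)=O(L/k)$, with a constant independent of $C_3$. For $C_3$ large, $p$ therefore lies on the same edge as $q$ and is a good node in $\Omega_2$. Hence $z=z_p$.

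The remaining zeros in $\Omega_1$ lie within $C_3L/k$ of one of boundedly many vertices $z_0$. Put $t=C_4L/k$ with $C_4\ge C_3$. Near $z_0$, the set $\Sigma$ lies in boundedly many geodesics. So its $C_1L/k$-neighbourhood meets $D(z_0,t)$ in area $O(tL/k)$. For $C_4$ large, there is therefore a point $z_1\in D(z_0,t)$ to which (a) applies. By (a), (4) and the Lipschitz property,
$$|F_k(z_1)|\ge\tfrac12e^{-L}r(z_1)^{-k},\qquad\sup_{D(z_1,4t)}|F_k|\le\sigma e^{4C_4L}r(z_1)^{-k}.$$
Jensen's formula, in the disc model centred at $z_1$, shows that $D(z_1,2t)\supset D(z_0,t)$ contains $O(L)$ zeros.

(d) Let $I_p=\{z:\operatorname{Re}\tau(z)=0,\ |\tau(z)-\tau(p)|<\pi/k\}$. This arc has length $O(1/k)$. For $C_2$ large it avoids $V$, and so lies in the edge of $p$. The arcs are disjoint and have measure $1/k$. Their closures cover all points of $\Sigma\cap\Omega_1$ outside an $O(L/k)$-neighbourhood of $V$. The distance bound follows from $z_p\in D(p,C'L/k)$. ∎

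**Proof of Theorem 1.** Here $L$ is fixed. Since $\Sigma$ is a locally finite graph without isolated points, each point of $\Sigma\cap\Omega$ is within $O(1/k)$ of a good node. So (a) and (b) give part 1, and (b) and (c) give part 2 after renaming constants. Enlarging the threshold for $d(p,V)$ discards only $O(1)$ nodes. ∎

There are $O(k)$ nodes in $\Omega_2$. Hence (c) and (d) also give, for $k\ge C_0L$ and every Lipschitz function $f$ supported in $\Omega$,
$$\Bigl|\int f\,d\nu_k-\int f\,d\mu\Bigr|\le\frac{CL}{k}\bigl(\sup|f|+\operatorname{Lip}f\bigr).\tag{6}$$

## 4. Proofs of Theorems 2 and 4

Let $c$ be full for $\Gamma$. Write $J_\gamma(z)$ for the usual automorphy factor. Since $\ell_v(\gamma z)=\ell_{v\gamma}(z)/J_\gamma(z)$, the function $F_k$ is modular of weight $k$. The sets $\Sigma$ and $V$, the measure $\mu$, the good nodes and the maps $p\mapsto z_p$ and $p\mapsto I_p$ are all compatible with the action of $\Gamma$.

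**The cusps.** Conjugate a given cusp to $\infty$, and let $z\mapsto z+w_0$, with $w_0>0$, be given by a unipotent element of $\Gamma$. Every $(m,n)\in S$ with $m>0$ is equivalent to one with $0\le n<mw_0$. Hence $m_0$ exists, and only finitely many $(m_0,n)\in S$ are inequivalent under this translation.

Put $H=\kappa/m_0$. For $\operatorname{Im}z>H$, only $\pm(0,\kappa)$ is minimal. For $0\le x\le w_0$ and $y\ge2H$,
$$\sum_{m\ne0}|\ell_v(x+iy)|^{-k}\le(2\kappa)^{3-k}\sum_{m\ne0}|\ell_v(x+2iH)|^{-3}=O\bigl((2\kappa)^{-k}\bigr).$$
The terms with $m=0$ and $|n|>\kappa$ contribute $o(\kappa^{-k})$. Therefore
$$\kappa^kF_k(z)/c(0,\kappa)\to1\quad\text{uniformly for }\operatorname{Im}z\ge2H.\tag{7}$$

**Proof of Theorem 2.** By Selberg's lemma, a subgroup of finite index acts freely on $\mathbb H$ modulo $\pm1$. The upper bounds descend from the corresponding finite cover, so in proving them we assume that $\Gamma$ acts freely. Put $Y=\Gamma\backslash\mathbb H$.

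Choose a compact $\Omega$ that covers the complement in $Y$ of the cusp regions in (7). Then $\Gamma\backslash\Sigma$ is a compact graph. For large $k$, all zeros lie in $\Gamma\Omega$, and $F_k$ is nonzero at the cusps. Proposition 9 shows that all but $O(1)$ zeros on $Y$ are of the form $z_p$. It also gives constants $A,C$ such that every zero is at distance less than $C/k$ from $\Sigma$, and
$$\nu_k(B)\le\mu(B^{C/k})+A/k\quad\text{for all Borel sets }B\subset Y.\tag{8}$$
We now remove the term $A/k$.

*Each component has exactly the right mass.* Let $\Sigma_0$ be a component of $\Gamma\backslash\Sigma$. Fix $\varphi\in C_c^\infty(Y)$ equal to $1$ near $\Sigma_0$ and to $0$ near the other components. The function $u=\log|F_k|+k\log r$ is $\Gamma$-invariant, and $\Delta u=2\pi k(\nu_k-\mu)$ by (3).

Off $\Sigma$, put $Q=F_k\ell_v^k/c(v)$, with $v$ minimal. This function is holomorphic and $\Gamma$-invariant. For large $k$, Proposition 9(a) and (7) give $|Q-1|\le\frac12$ near the support of $d\varphi$. There $\vartheta=\operatorname{Im}\operatorname{Log}Q$ is single valued, and $u-\log|Q|$ is locally constant, so $*du=d\vartheta$. By Stokes' theorem,
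$$2\pi k\int\varphi\,d(\nu_k-\mu)=-\int d\varphi\wedge d\vartheta=\int d(\vartheta\,d\varphi)=0.$$
So the zeros near $\Sigma_0$ have $\nu_k$-mass exactly $\mu(\Sigma_0)$. Summing over components and using the valence formula, we get for large $k$
$$\mu(Y)=\nu_k(Y)=\operatorname{area}(Y)/4\pi.\tag{9}$$

*The upper bound.* There is $b>0$ such that every disc of small radius $t$ centred on the graph has $\mu$-mass at least $bt$. Put $M=A/b$. Let $B$ be a nonempty set of zeros near $\Sigma_0$.

If $\Sigma_0\subset B^{(C+M)/k}$, then $\nu_k(B)\le\mu(\Sigma_0)\le\mu(B^{(C+M)/k})$. Otherwise, by connectedness, some $q\in\Sigma_0$ has $d(q,B)=(C+M)/k$. The disc $D(q,M/k)$ has mass at least $A/k$, avoids $B^{C/k}$, and lies in $B^{(C+2M)/k}$. Using (8), we obtain in both cases
$$\nu_k(B)\le\mu(B^\varepsilon),\qquad\varepsilon=(C+2M)/k.$$
For large $k$, the neighbourhoods belonging to different components are disjoint. So this inequality holds for every Borel set $B$. Applying it to $Y\setminus B^\varepsilon$ and using (9) gives $\mu(B)\le\nu_k(B^\varepsilon)$. Thus $W_\infty(\nu_k,\mu)\le\varepsilon$.

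*The lower bound.* There are $O(k)$ zeros on the quotient. Covering a fixed geodesic arc by $O(k)$ discs of equal radius requires radius $\gg1/k$. The same argument applies to the union of the zeros of a family on $Y(1)$. ∎

**Proof of Theorem 4.** The set $\Sigma$ lies in $\operatorname{Im}z\le H$. On the line $\operatorname{Im}z=H$ we have $|\ell_v(z)|\ge\kappa$. Apart from $v=\pm(0,\kappa)$, equality occurs only for $v=\pm(m_0,n)\in S$ at the point $t_n=(-n+i\kappa)/m_0$. So the highest points of $\Sigma$ are the $t_n$. They are finite in number modulo translation, and each is an interior point of an edge.

Fix small neighbourhoods of the $t_n$. By (7) and Theorem 1(1), for large $k$ the zeros outside them have height at most $H-\epsilon$, for a fixed $\epsilon>0$. By Proposition 9(b) and the proof of (c), the zeros near $t_n$ correspond to the points $p^*$, with exponentially small error. These points lie on the circle
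$$|m_0z+n|=\kappa\,|c(m_0,n)/c(0,\kappa)|^{1/k},$$
with angular spacing $2\pi/k$. The highest has height $H|c(m_0,n)/c(0,\kappa)|^{1/k}+O(k^{-2})$. Maximising over $n$ proves the theorem. ∎

**Example.** Let $p$ be an odd prime and $\epsilon$ a non-square modulo $p$. Let $\Gamma$ be the preimage in $\mathrm{SL}_2(\mathbb Z)$ of the group
$$\Bigl\{1+pX:\ X=\begin{pmatrix}s&t\\-\epsilon t&-s\end{pmatrix},\ s,t\in\mathbb F_p\Bigr\}\subset \mathrm{SL}_2(\mathbb Z/p^2).$$
It has level $p^2$. Every nonzero $X$ is invertible, since $\det X=\epsilon t^2-s^2$. So the orbit of any $\alpha$ of order $p^2$ is the whole coset $\alpha+(p^{-1}\mathbb Z/\mathbb Z)^2$. For such $\alpha$, the function (1) has support $p\mathbb Z^2\setminus\{0\}$, and $\kappa=m_0=p$. For $\alpha$ of order dividing $p$, the support is $\mathbb Z^2\setminus\{0\}$, and $\kappa=m_0=1$. The same holds for the conjugates of $\Gamma$. Thus $\kappa_\Gamma=p$, but all zeros of the family have height at most $1+O(1/k)$.

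## 5. Proof of Theorem 3

We use the following result [CCR, §2.1]: for even $k\ge4$, the series $E_k^\alpha$, with $\alpha$ of a given exact order and taken up to sign, are linearly independent. In particular, no member of the family vanishes identically. The valence formula for their product, together with (9), gives
$$\bar\nu_k(Y(1))\le\tfrac1{12}=\bar\mu(Y(1)).\tag{10}$$

In this section constants depend only on $\kappa_\Gamma$. By §4, $\bar\mu$ is supported on the image of $\{z\in\overline{\mathcal F}:\operatorname{Im}z\le\kappa_\Gamma\}$. Fix a compactly supported Lipschitz function $\varphi\ge0$ on $\mathbb H$ such that $\sum_{\gamma\in \mathrm{PSL}_2(\mathbb Z)}\varphi\circ\gamma$ is at most $1$ everywhere and equals $1$ on this set. Take $\Omega=\operatorname{supp}\varphi$.

For each coefficient function $c$ of the family, $S\subset\mathbb Z^2$ and $r\le\kappa_\Gamma$. So the set $T$ of §3 lies in a fixed finite set $T_0\subset\mathbb Z^2$, and $\sigma$ can be chosen independently of $c$. The constants of §3 are therefore uniform. For the normalised function $c/2h$ we may take
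$$L_c=1+\sum_{v\in T_0,\ c(v)\ne0}\log\frac{2h}{|c(v)|}.$$

We bound the average of $L_c$. For $s\in(\mathbb Z/N)^\times$, the map $\alpha\mapsto s\alpha$ permutes the family. As $s$ varies, $c_{s\alpha,\Gamma'}(v)$ runs through the Galois conjugates of the algebraic integer $c_{\alpha,\Gamma'}(v)$. These are either all zero, or their product has absolute value at least $1$. Hence
$$\operatorname{average}(L_c)\le1+|T_0|\log(2h).\tag{11}$$

Lift $f$ to $\mathbb H$. For every $c$ in the family and every even $k\ge4$,
$$\int_{\mathbb H}\varphi f\,d\nu_k\ge\int_{\mathbb H}\varphi f\,d\mu-\frac{CL_c}k.$$
For $k\ge C_0L_c$ this follows from (6). For $k<C_0L_c$, the right side is negative once $C$ is large, since $\mu(\Omega)=O(1)$. Averaging over the family, unfolding, and using (11), we obtain
$$\int_{Y(1)} f\,d\bar\nu_k\ge\int_{Y(1)} f\,d\bar\mu-C\,\frac{1+\log h}k .$$
The same inequality for $1-f$, combined with (10), gives the opposite bound. For $\Gamma(N)$ we have $h=1$ and $\kappa_\Gamma\le2$, so the constant is absolute.

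Now let $\Gamma=\Gamma(N)$ with $4\nmid N$. No coefficient vanishes, so $\Sigma=\mathrm{SL}_2(\mathbb Z)\mathcal A$ and $\bar\mu=d\theta/2\pi$ on $\mathcal A$. The function $\theta$ is Lipschitz on $Y(1)$, and it equals $|\operatorname{Im}\tau-\pi/2|$ on every edge.

Let $f$ be the indicator function of $\{\theta\in J\}$. It is constant on $I_p\cup\{z_p\}$ unless $\theta(p)$ is within $O(L_c/k)$ of an endpoint of $J$. This excludes only $O(L_c)$ nodes in $\Omega_2$. So the error bound $O(L_c/k)$ in (6) remains valid for $\varphi f$ and $\varphi(1-f)$, and the same argument applies. ∎

## 6. Algebraic zeros

We use the following published results.

- **Schneider [Sch].** If $z\in\mathbb H$ and $j(z)$ are both algebraic, then $z$ is quadratic.
- **The class equation [Cox, §13].** The values of $j$ at the points of a given discriminant $D$ are conjugate over $\mathbb Q$.
- **Duke [D], extended to all discriminants by Clozel and Ullmo [CU].** The points of discriminant $D$ equidistribute on $Y(1)$ as $D\to-\infty$. In particular, a given disc in $\mathbb H$ contains such a point for all large $|D|$.
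- **Growth of power sums** (a consequence of [E]; see [FH, Theorem 6], after clearing denominators). Let $b_i,\xi_i$ be finitely many nonzero algebraic numbers, with no ratio $\xi_i/\xi_j$ ($i\ne j$) a root of unity. For every $\epsilon>0$ and all large $k$,
$$\Bigl|\sum_i b_i\xi_i^k\Bigr|\ge e^{-\epsilon k}\max_i|\xi_i|^k .$$
- **Shimura reciprocity [Sh, Theorem 6.31], [Cox, §15].** Let $\mathcal O=\mathbb Z\omega+\mathbb Z$, with $\omega\in\mathbb H$, be an imaginary quadratic order. For $t\in(\mathcal O/N)^\times$, define $g_t\in \mathrm{GL}_2(\mathbb Z/N)$ by $g_t\binom\omega1=t\binom\omega1$. Let $f$ be a modular function of level $N$, finite at $\omega$, with Fourier coefficients in $\mathbb Q(\mathbf e(1/N))$. Then $f^{g_t}(\omega)$ is a Galois conjugate of $f(\omega)$. Here $\mathrm{SL}_2$ acts on $f$ by substitution, and $\operatorname{diag}(1,s)$ acts on its coefficients by $\sigma_s:\mathbf e(1/N)\mapsto\mathbf e(s/N)$.

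Put $\tilde E_k^\alpha=(2\pi i)^{-k}E_k^\alpha$. Its constant term is the rational number $-B_k(\{a\})/k!$, where $B_k$ is the Bernoulli polynomial. By the Lipschitz summation formula, its other Fourier coefficients are combinations of the numbers $\mathbf e(bm)$, with rational coefficients that do not depend on $b$. So, as in [CCR, §§2 and 6],
$$\tilde E_k^\alpha|_k\gamma=\tilde E_k^{\alpha\gamma}\quad(\gamma\in \mathrm{SL}_2(\mathbb Z)),\qquad\sigma_s\tilde E_k^{(a,b)}=\tilde E_k^{(a,sb)}.\tag{12}$$

Let $c$ be as in Theorem 5. Write $c(v)=\sum_\alpha\hat c(\alpha)\mathbf e(\langle\alpha,v\rangle)$, so that $2F^c_k=\sum_\alpha\hat c(\alpha)E_k^\alpha$. Let $\mathcal C$ be the set of functions whose Fourier coefficients are $\alpha\mapsto\sigma(\hat c(\alpha g))$, for some $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and $g\in \mathrm{GL}_2(\mathbb Z/N)$. This is a finite set of coefficient functions of the same parity, and it does not depend on $k$.

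**Lemma 10** (following [K] and [CCR]). *Suppose that $F_k^{c'}\not\equiv0$ for all $c'\in\mathcal C$. Then every algebraic zero of $F_k^c$ is quadratic. If it has discriminant $D$, then every point of discriminant $D$ is a zero of some $F_k^{c'}$ with $c'\in\mathcal C$.*

*Proof.* By (12), $\mathcal N=\prod_{c'\in\mathcal C}(2\pi i)^{-k}F_k^{c'}$ is a nonzero modular form of level one with rational coefficients. Hence $\mathcal N^{12}/\Delta^{k|\mathcal C|}$ is a nonzero polynomial in $j$ over $\mathbb Q$, where $\Delta$ is the normalised discriminant form. Apply Schneider's theorem and the class equation. ∎

**Proof of Theorem 5.** Choose a closed disc that avoids the graphs $\Sigma$ of all $c'\in\mathcal C$. By Theorem 1, for large $k$ no $F_k^{c'}$ vanishes anywhere on it. By Lemma 10 and Duke's theorem, the algebraic zeros of $F_k$ are then quadratic, with discriminant bounded independently of $k$. So they lie in a fixed finite set of $\Gamma(N)$-orbits.

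Both the vanishing of $F_k(z)$ and condition (2) are $\Gamma(N)$-invariant. For (2), this is because $c_{\gamma z}(\lambda)=c_z(J_\gamma(z)\lambda)$. It therefore suffices to consider one quadratic point $z$ and one class of $k$ modulo $12$.

Let $b(\lambda)$ be the sum in (2). It depends on $k$ only through this class. Summing over fixed representatives of $\mathbb Q(z)^\times/U_z$, we have
$$2F_k(z)=\sum_\lambda b(\lambda)\lambda^{-k}.$$
So (2) implies $F_k(z)=0$, in every weight.

Suppose that (2) fails. The function $b$ is bounded and supported in a lattice. Let $\lambda_1,\dots,\lambda_t$ be the representatives with $b(\lambda)\neq0$ that have the least absolute value, say $R$. No ratio of two of them is a root of unity. Hence, for large $k$,
$$\Bigl|\sum_i b(\lambda_i)\lambda_i^{-k}\Bigr|\ge e^{-\epsilon k}R^{-k}.$$
The other terms contribute $O(R_1^{-k})$ for some $R_1>R$. Taking $\epsilon<\log(R_1/R)$ gives $F_k(z)\neq0$ for large $k$.

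If $U_z=\{\pm1\}$, then $b=2c_z\not\equiv0$. So (2) forces $z\in\mathbb Q(i)\cup\mathbb Q(\rho)$.

Finally, let $c=c_{\alpha,\Gamma}$ and $12\mid k$. Choose $\lambda\ne0$ with $U_z\lambda\subset N(\mathbb Zz+\mathbb Z)$. Then $b(\lambda)=2h|U_z|\ne0$, so (2) fails. ∎

**Proof of Theorem 6.** For a lattice $\Lambda$ with an additive character $\chi$ of finite order, put
$$E(\Lambda,\chi)=\sum_{0\ne\lambda\in\Lambda}\chi(\lambda)\lambda^{-k}.$$
Its vanishing is invariant under homothety. We have $E_k^\alpha(z)=E(\Lambda,\chi)$ for $\Lambda=\mathbb Zz+\mathbb Z$ and
$$\chi(\lambda)=\chi_\alpha(\lambda)=\mathbf e\Bigl(\frac{\operatorname{Im}((az+b)\bar\lambda)}{\operatorname{Im}z}\Bigr).$$
Let $N$ be the exact order of $\chi$. By Lemma 10 and the linear independence quoted in §5, we may assume that $z$ is quadratic. Let $D$ be its discriminant, and let $\mathcal O=\mathbb Z\omega+\mathbb Z$ be the order of discriminant $D$.

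At the point $\omega$ we have $\chi_{\alpha g_t}(\lambda)=\chi_\alpha(\bar t\lambda)$. Apply Shimura reciprocity and (12) to the functions $(\tilde E_k^\alpha)^{12}/\Delta^k$. For every character $\psi$ of $\mathcal O/N$, this gives
$$E(\mathcal O,\psi)=0\ \Longrightarrow\ E(\mathcal O,\psi(t\,\cdot))=0\quad\text{for all }t\in(\mathcal O/N)^\times.\tag{13}$$

*Step 1: $|D|\le11$.* Here $D\in\{-3,-4,-7,-8,-11\}$. So $\mathcal O$ is a principal ideal domain, and we may take $\Lambda=\mathcal O$. We claim that $E(\mathcal O,\chi)=0$ if and only if some $u\in\mathcal O^\times$ satisfies $\chi(u\,\cdot)=\chi$ and $u^k\neq1$. The substitution $\lambda\mapsto u\lambda$ proves sufficiency.

Conversely, suppose that $E(\mathcal O,\chi)=0$. The characters of finite order form an $\mathcal O$-module isomorphic to $\mathbb Q(\omega)/\mathcal O$. Call the annihilator of a character its conductor, and let $\mathfrak f$ be the conductor of $\chi$. Let $M(\mathfrak d)$ be the maximum of $|E(\mathcal O,\psi)|$ over the characters $\psi$ of conductor $\mathfrak d$. The group $(\mathcal O/N)^\times$ acts transitively on the characters of conductor $\mathfrak f$. So (13) gives $M(\mathfrak f)=0$.

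We descend to the divisors of $\mathfrak f$, adapting the argument of [CCR, §2.1]. Let $\varpi$ be a prime element and let $\psi$ have conductor $\mathfrak d$. Orthogonality of characters gives
$$\sum_{\psi':\ \psi'(\varpi\,\cdot)=\psi}E(\mathcal O,\psi')=|\varpi|^2\varpi^{-k}E(\mathcal O,\psi).$$
Suppose that $M(\varpi\mathfrak d)=0$.

- If $\varpi\mid\mathfrak d$, every $\psi'$ has conductor $\varpi\mathfrak d$. So $M(\mathfrak d)=0$.
- If $\varpi\nmid\mathfrak d$, exactly one $\psi'$ has conductor $\mathfrak d$, and the others have conductor $\varpi\mathfrak d$. Sending $\psi$ to this $\psi'$ permutes the characters of conductor $\mathfrak d$. So $M(\mathfrak d)=|\varpi|^{2-k}M(\mathfrak d)$, and again $M(\mathfrak d)=0$.

Thus $E(\mathcal O,\psi)=0$ for every character $\psi$ of $\mathcal O/\mathfrak f$. By Fourier inversion, $\sum_{\lambda\ne0}\phi(\lambda)\lambda^{-k}=0$ for every function $\phi$ on $\mathcal O/\mathfrak f$.

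Suppose that all units $u\equiv1\bmod\mathfrak f$ had $u^k=1$. Then $u\mapsto u^k$ would extend from the image of $\mathcal O^\times$ to a multiplicative character $\phi$ of $(\mathcal O/\mathfrak f)^\times$. Extending $\phi$ by zero, we would get
$$0=\sum_{\lambda\ne0}\phi(\lambda)\lambda^{-k}=|\mathcal O^\times|\prod_{(\varpi)\nmid\mathfrak f}\bigl(1-\phi(\varpi)\varpi^{-k}\bigr)^{-1}.$$
The Euler product converges absolutely, since $k>2$, and so is nonzero. This contradiction proves the claim.

Since $k$ is even, the unit in the claim is not $\pm1$. There are two possibilities:

- $D=-4$, $k\equiv2\bmod4$, and $\chi$ is trivial on $(1+i)\mathcal O$;
- $D=-3$, $3\nmid k$, and $\chi$ is trivial on $(1-\rho)\mathcal O$.

These are the first two rows of the table.

*Step 2: if $|D|\ge12$ and $E(\Lambda,\chi)=0$, then $N=4$.* By Lemma 10, $E(\mathcal O,\psi)=0$ for some $\psi$ of exact order $N$. For real $x$ and $y\ge\sqrt3$, Poisson summation gives
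$$\sum_{n\in\mathbb Z}|x+iy+n|^{-4}\le\frac{\pi}{2y^3}\Bigl(1+2\sum_{l\ge1}(1+2\pi ly)e^{-2\pi ly}\Bigr)<1.001\,\frac{\pi}{2y^3}.$$
Now $\operatorname{Im}\omega=\sqrt{|D|}/2\ge\sqrt3$. Isolate the terms $\lambda=\pm1$ in (13), and use $|\lambda|^{-k}\le|\lambda|^{-4}$ for the others. For all $t\in(\mathcal O/N)^\times$ we find
$$|\operatorname{Re}\psi(t)|\le\zeta(4)-1+1.001\,\frac{\pi\zeta(3)}{6\sqrt3}<0.083+0.364<\tfrac12 .$$
The conjugates of the algebraic integer $2\operatorname{Re}\psi(t)$ are the numbers $2\operatorname{Re}\psi(st)$ with $s\in(\mathbb Z/N)^\times$. They all have absolute value less than $1$, so they vanish. Thus $\psi(t)=\pm i$ for every unit $t$ of $\mathcal O/N$.

In a local ring, each element $2\lambda$ is a sum of two units: either $2\lambda-1$ is a unit, or $\lambda$ is. The same then holds in $\mathcal O/N$, which is a product of local rings. So $\psi(2\lambda)=\pm1$ for all $\lambda$. Hence $\psi$ has order exactly $4$.

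Steps 1 and 2 prove the theorem when $N\ne4$.

*Step 3: $N=4$.* The lattice $\Lambda'=\ker\chi^2$ has index $2$ in $\Lambda$. Outside $\Lambda'$ we have $\chi(\lambda)+\chi(-\lambda)=0$. So $E(\Lambda,\chi)=E(\Lambda',\chi|_{\Lambda'})$, and $\chi|_{\Lambda'}$ has order $2$.

By the case $N=2$, this vanishes exactly when $k\equiv2\bmod 4$ and, after a homothety, $\Lambda'=\mathbb Z[i]$ with $\chi(1)=\chi(i)=-1$. For $\lambda\in\Lambda\setminus\Lambda'$ we have $\chi(2\lambda)=-1$, so $2\lambda\equiv1$ or $i$ modulo $2\mathbb Z[i]$. After rotating by $i$ if necessary,
$$\Lambda=\tfrac12\mathbb Z+i\mathbb Z,\qquad\chi(\tfrac12)=\pm i,\qquad\chi(i)=-1.$$
This is the third row of the table. ∎

## 7. Proof of Theorem 7

The series $G_k^{A,B}$ has a coefficient function supported on the nonzero vectors of $\pm(A,B)+N\mathbb Z^2$. By Theorem 1, it suffices to compute the union of the graphs $\Sigma$. This union is $\mathrm{SL}_2(\mathbb Z)$-invariant. The zero class contributes $\mathrm{SL}_2(\mathbb Z)\mathcal A$.

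For a nonzero class put $P=(Az+B)/N$ and $z=x+iy$. Minimal vectors correspond to the points of $\mathbb Zz+\mathbb Z$ nearest to $P$. So $z\in\Sigma$ exactly when there are two nearest points whose midpoint is not $P$. Their difference is primitive, since a lattice point strictly between them would be nearer to $P$.

By acting with $\mathrm{SL}_2(\mathbb Z)$ and changing the representative $(A,B)$, we may assume that the two points are $0$ and $1$, and that $0\le x<1$. Replacing $P$ by $1-P$ if necessary, we may also assume $\operatorname{Im}P>0$. Then
$$P=\tfrac12+imy/N,\qquad m\in\mathbb Z_{\ge1},\qquad mx\in N/2+\mathbb Z.$$
Conversely, every such pair $(m,x)$ comes from some $(A,B)$. It remains to decide when $0$ and $1$ are nearest to $P$.

For a lattice point $\lambda=s+ily$, with $l\in\mathbb Z$ and $s\in lx+\mathbb Z$,
$$|P-\lambda|^2-|P|^2=s(s-1)+l(l-2m/N)y^2 .$$
Put $q(t)=\{t\}(1-\{t\})$. Minimising over $s$, the condition becomes
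$$l(l-2m/N)y^2\ge q(lx)\quad\text{for all }l\in\mathbb Z .$$
The case $l=1$ is $(N-2m)y^2\ge Nx(1-x)$, which forces $m\le N/2$. It implies all the other cases, because
$$l(l-2m/N)\ge|l|(1-2m/N)\qquad\text{and}\qquad q(lx)\le|l|\,q(x).$$
To check the last inequality, assume by symmetry that $l\ge1$ and $0\le x\le\frac12$. If $\{lx\}<x$, then $q(lx)\le q(x)$. Otherwise $q(lx)\le lx(1-x)$. ∎

**Remark.** Experiments reported in [CCR, §9] suggested that the zeros of Hecke's series in $\mathcal F$ lie on the unit circle or on certain vertical lines. This fails for every odd $N\ge7$. The ray with $m=2$ and $x=\frac14$ then contains all points with $y^2\ge\frac7{16}$. Its image under $z\mapsto-1/z$ contains the arc
$$|z+2|=2,\qquad-\tfrac12\le\operatorname{Re}z\le-\tfrac14,$$
which crosses the interior of $\mathcal F$. By Theorem 1, $\gg k$ zeros cluster along it.
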